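\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\vrh}{\overline{\rho}}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\PN}{P_{\le N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title[The renormalised NLS system on the circle]{A short proof of the optimal well-posedness of the renormalised NLS system on the circle}
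\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hadama and Rout proved that the renormalised cubic NLS system on the circle is globally well-posed in the Schatten class $\FS^\alpha$ for $1\le\alpha\le2$ and ill-posed for $\alpha>2$. We give an elementary proof of this theorem. The estimates all come from one integration by parts in the relative variable of the integral kernel. No Strichartz estimate is assumed, and neither Bourgain spaces nor Christ--Kiselev lemmas are needed. We also reprove their $L^2$ and $L^3$ orthonormal Strichartz estimates for the renormalised density, without duality or interpolation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear Schr\"odinger system}
Consider a family of cubic Schr\"odinger equations on $\T=\R/2\pi\Z$, coupled through their total density. In terms of a self-adjoint operator $\gamma(t)$ on $L^2(\T)$, the system reads
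\begin{equation}\label{NLSS}\tag{NLSS}
i\partial_t\gamma=[-\Delta\pm\rho_\gamma,\gamma],\qquad \gamma(0)=\gamma_0,
\end{equation}
where formally $\rho_\gamma(t,x)=\gamma(t,x,x)$. The mean of $\rho_\gamma$ does not contribute to the commutator. Hadama and Rout \cite{HR} therefore replaced $\rho_\gamma$ by its mean-zero part $\vrh_\gamma$, and studied
\begin{equation}\label{RNLSS}\tag{RNLSS}
i\partial_t\gamma=[-\Delta\pm\vrh_\gamma,\gamma],\qquad \gamma(0)=\gamma_0.
\end{equation}
They showed that $\vrh_\gamma$ obeys stronger space-time estimates than $\rho_\gamma$, and that the critical Schatten exponent for well-posedness rises from $1$ to $2$. The purpose of this paper is to give simpler proofs of these results.

\subsection{Notation}
We write $a\ls b$ if $a\le Cb$ for a constant $C$, and indicate the parameters on which $C$ depends by subscripts. The letter $N$ denotes a positive integer, and $L^p_T:=L^p([0,T]\times\T)$. Inner products are antilinear in the first slot.

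\subsubsection*{Fourier coefficients}
Let $e_n(x):=(2\pi)^{-1/2}e^{inx}$ and $\widehat\phi(n):=\langle e_n,\phi\rangle$. The projections onto the frequencies $|n|\le N$ and $|n|\ge K$ are denoted by $\PN$ and $P_{\ge K}$. The free propagator $U(t):=e^{it\Delta}$ is $2\pi$-periodic in $t$.

\subsubsection*{Schatten classes and densities}
A compact operator on $L^2(\T)$ has a singular value decomposition
\begin{equation}\label{eq:svd}
A=\sum_{j\ge1}a_j|\phi_j\rangle\langle\psi_j|,\qquad a_1\ge a_2\ge\dots\ge0,
\end{equation}
with $(\phi_j)$ and $(\psi_j)$ orthonormal. Its Schatten norm is $\|A\|_{\FS^\alpha}:=\|(a_j)\|_{\ell^\alpha}$, and we set
\[
E^\alpha_R:=\{A=A^*:\|A\|_{\FS^\alpha}\le R\}.
\]
For $A\in\FS^1$, the \emph{density} and the \emph{renormalised density} are
\[
\rho_A=\rho(A):=\sum_j a_j\phi_j\overline{\psi_j},\qquad
\vrh_A=\vrh(A):=\rho_A-\frac{1}{2\pi}\Tr A=P_{\ge1}\rho_A .
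\]

\subsection{Orthonormal Strichartz estimates}
Strichartz estimates with Schatten norms were introduced on $\R^d$ by Frank, Lewin, Lieb and Seiringer \cite{FLLS}, and were studied on tori by Nakamura \cite{Nak}. On $\T$, the underlying one-body bounds are the $L^4$ estimate of Zygmund \cite{Zyg} and the $L^6$ estimate of Bourgain \cite{Bou}. Their counterparts for the renormalised density are as follows.

\begin{theorem}[$L^2$ estimate; {\cite[Theorem 1.12]{HR}}]\label{thm:L2}
The estimate
\begin{equation}\label{eq:L2}
\|\vrh(U(t)\gamma_0U^*(t))\|_{L^2(\T^2)}\ls\|\gamma_0\|_{\FS^\alpha}
\end{equation}
holds for $1\le\alpha\le2$ and fails for $\alpha>2$.
\end{theorem}

For $\gamma_0\in\FS^2\setminus\FS^1$, the function on the left of \eqref{eq:L2} is defined by continuous extension from $\FS^1$.

\begin{theorem}[$L^3$ estimate; {\cite[Theorem 1.14]{HR}}]\label{thm:L3}
Let $3/2\le\alpha\le3$. The estimate
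\begin{equation}\label{eq:L3}
\|\vrh(U(t)\PN\gamma_0\PN U^*(t))\|_{L^3(\T^2)}\ls_{\sigma,\alpha}N^\sigma\|\gamma_0\|_{\FS^\alpha}
\end{equation}
holds for $\sigma>2/3-1/\alpha$ and fails for $\sigma<2/3-1/\alpha$.
\end{theorem}

\subsection{Applications to NLS systems}
We use the notion of solution in \cite[Definitions 4.11 and 4.14]{HR}. Given a real-valued $V\in L^2_T$ and $\phi\in L^2(\T)$, consider the linear problem
\begin{equation}\label{eq:linear}
i\partial_tu=-\Delta u+Vu,\qquad u(0)=\phi,\qquad u\in C([0,T];L^2(\T))\cap L^4_T,
\end{equation}
where the equation holds in the sense of distributions. We show in Section \ref{sec:UV} that there is a unique solution $u(t)=U_V(t)\phi$ and that $U_V(t)$ is unitary. In particular, $U_V$ is the propagator used in \cite{HR}. We also show that
\[
\CD_VA:=\vrh(U_V(t)AU_V^*(t)),\qquad A\in\FS^1,
\]
extends uniquely to a bounded linear map $\CD_V:\FS^2\to L^2_T$.

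\begin{definition}[Solutions]
Let $1\le\alpha\le2$ and let $\gamma_0\in\FS^\alpha$ be self-adjoint. A solution of \eqref{RNLSS} on $[0,T]$ is a pair $(\gamma,\varrho)\in C([0,T];\FS^\alpha)\times L^2_T$, with $\varrho$ real-valued, such that
\[
\gamma(t)=U_{\pm\varrho}(t)\gamma_0U_{\pm\varrho}^*(t),\qquad \varrho=\CD_{\pm\varrho}\gamma_0 .
\]
For \eqref{NLSS}, we take $\alpha=1$ and replace the second equation by $\varrho=\rho_\gamma$.
\end{definition}

We can now state the main theorem, which holds for both choices of sign.

\begin{theorem}[Optimal well-posedness; {\cite[Theorem 1.18 and Proposition 4.2]{HR}}]\label{thm:main}
Let $R,T>0$ be arbitrary.
\begin{itemize}
\item[(i)] (Well-posedness.) Let $1\le\alpha\le2$. For each $\gamma_0\in E^\alpha_R$, the system \eqref{RNLSS} has exactly one solution on $[0,T]$. The map
\[
E^\alpha_R\ni\gamma_0\mapsto(\gamma,\varrho)\in C([0,T];\FS^\alpha)\times L^2_T
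\]
is Lipschitz continuous.
\item[(ii)] (Ill-posedness.) Let $\alpha>2$. The map $E^2_R\ni\gamma_0\mapsto\varrho\in L^2_T$ is discontinuous at $0$ with respect to the $\FS^\alpha$ norm. Hence it has no continuous extension to $E^\alpha_R$.
\end{itemize}
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.16]{HR}}]\label{cor:NLSS}
For \eqref{NLSS}, statement (i) holds with $\alpha=1$, and statement (ii) holds for all $\alpha>1$ with $E^1_R$ in place of $E^2_R$.
\end{corollary}

\subsection{Method of proof}
The difficulty in Theorem \ref{thm:main} is to show that $\CD_V$ is bounded on $\FS^2$ and locally Lipschitz in $V\in L^2_T$. In \cite[Section 4.1 and Appendix A]{HR}, this is done by perturbing the free flow. Bourgain spaces and the Christ--Kiselev lemma give the propagator $U_V$ and its $L^4$ estimates. Both propagators in $U_VAU_V^*$ are then expanded by Duhamel's formula. After dualising, the time-ordered integrals are estimated with the Schatten-class Christ--Kiselev lemmas of Borie, Hadama and Sabin \cite{BHS}.

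We work with the equation for the kernel instead. The $k$-th Fourier coefficient in $y$ of $\gamma(t,y+z,y)$ is transported in $z$ with velocity $2k$, and its value at $z=0$ is $\widehat{\rho_\gamma}(t,k)$. For $k\ne0$, the flux through $z=0$ controls this value in $L^2_t$, and the mode $k=0$ is the one removed by renormalisation. The potential enters the flux identity with a factor $1/k$. Since this factor is square summable, the Cauchy--Schwarz inequality suffices to treat potentials in $L^2$.

The resulting inequality is Lemma \ref{lem:flux}. Applied to $U_VAU_V^*$, it bounds $\CD_V$. Applied to an operator of rank one, it gives the $L^4$ estimate, which yields the propagator for rough potentials. Applied to a difference, it gives the Lipschitz bound.

Multiplier arguments of this type are well known in Euclidean space. Lemma \ref{lem:flux} is a periodic relative of the interaction Morawetz identities of Planchon and Vega \cite{PV} and of Colliander, Grillakis and Tzirakis \cite{CGT}. It is closer still to the derivation of velocity averaging from the moment lemma of Lions and Perthame \cite{LP}, in which that lemma is applied to the squared modulus of the Fourier transform of a free Wigner function; see the account in \cite[Section 3.2]{GMM}. On the line, related bilinear estimates for propagators with rough potentials were obtained by Hadama \cite{Had}, starting from the Ozawa--Tsutsumi estimate.

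Several other ingredients are retained from \cite{HR}, and are proved again here. These are the fixed point argument for the density, which goes back to Lewin and Sabin \cite{LS}, the example and comparison argument for sharpness and ill-posedness, and the divisor count for Theorem \ref{thm:L3}, which is in the spirit of \cite{Bou}. For Theorem \ref{thm:L3}, our simplification comes after the count: a pointwise bound and a dyadic sum replace the trilinear and linear interpolation.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the flux estimate. Theorems \ref{thm:L2} and \ref{thm:L3} are proved in Section \ref{sec:OS}. Theorem \ref{thm:main} and Corollary \ref{cor:NLSS} are proved in Section \ref{sec:WP}, which does not depend on Section \ref{sec:OS}.

\section{Preliminary results}\label{sec:prelim}

We use only basic facts about Schatten classes, for which see \cite{Sim}. The $\FS^2$ norm of an operator is the $L^2$ norm of its kernel, and $\|XAY\|_{\FS^\alpha}\le\|X\|\|A\|_{\FS^\alpha}\|Y\|$ for bounded $X,Y$. If $A\in\FS^\alpha$ with $\alpha<\infty$, then $\PN A\PN\to A$ in $\FS^\alpha$.

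The density satisfies $\int_\T f\rho_A\,dx=\Tr(fA)$ for $f\in L^\infty(\T)$. Hence it is linear in $A$, it is real-valued when $A=A^*$, and $\|\rho_A\|_{L^1}\le\|A\|_{\FS^1}$. Passing to an almost everywhere convergent subsequence and using Fatou's lemma, we obtain
\begin{equation}\label{eq:fatou}
\gamma_n\to\gamma\ \text{ in }C([0,T];\FS^1)\quad\Longrightarrow\quad
\|\vrh_\gamma\|_{L^2_T}\le\liminf_{n\to\infty}\|\vrh_{\gamma_n}\|_{L^2_T}.
\end{equation}

All the negative results use the following example from \cite{HR}. Let $\Pi_N$ be the orthogonal projection onto the span of $\cos x,\dots,\cos Nx$. It commutes with $U(t)$, and
\begin{equation}\label{eq:example}
\|\Pi_N\|_{\FS^\alpha}=N^{1/\alpha},\qquad
\vrh(\Pi_N)=\frac1{2\pi}\sum_{n=1}^N\cos2nx,\qquad
\|\vrh(\Pi_N)\|_{L^2(\T)}^2=\frac N{4\pi}.
\end{equation}

We now prove the key estimate. We call $\gamma(t)$ a \emph{smooth family} if its kernel is a finite sum of products $u(t,x)\overline{v(t,y)}$ with $u,v\in C^\infty([0,T]\times\T)$. In this case $\rho_\gamma(t,x)=\gamma(t,x,x)$.

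\begin{lemma}[Flux estimate]\label{lem:flux}
Let $\gamma,B_1,B_2$ be smooth families and let $V_1,V_2\in C^\infty([0,T]\times\T)$. Suppose that
\[
i\partial_t\gamma=[-\Delta,\gamma]+[V_1,B_1]+[V_2,B_2].
\]
Then, for every real $K\ge1$,
\begin{equation}\label{eq:flux}
\|P_{\ge K}\rho_\gamma\|_{L^2_T}\le(T+K^{-1})^{1/2}\sup_t\|\gamma(t)\|_{\FS^2}
+T^{1/2}\sum_{j=1,2}\|V_j\|_{L^2_T}\sup_t\|B_j(t)\|_{\FS^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $k\in\Z$ and $z\in\T$, define
\begin{align*}
g_k(t,z)&:=\int_\T\overline{e_k(y)}\,\gamma(t,y+z,y)\,dy,\\
f_k(t,z)&:=\sum_{j=1,2}\int_\T\overline{e_k(y)}\,\bigl(V_j(t,y+z)-V_j(t,y)\bigr)B_j(t,y+z,y)\,dy.
\end{align*}
Then $g_k(t,0)=\widehat{\rho_\gamma}(t,k)$. Write $\|\cdot\|$ for the norm of $L^2_z(\T)$, and let $M:=\sup_t\|\gamma(t)\|_{\FS^2}$. By Parseval's identity for $g_k$, and by Cauchy--Schwarz in $y$ and $2|e_k|\le1$ for $f_k$, we have
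\begin{equation}\label{eq:gf}
\sum_k\|g_k(t)\|^2\le M^2,\qquad
\|f_k(t)\|\le\beta(t):=\sum_{j=1,2}\|V_j(t)\|_{L^2}\|B_j(t)\|_{\FS^2}.
\end{equation}

The kernel of $[-\Delta,\gamma]$ is $(\partial_y^2-\partial_x^2)\gamma(t,x,y)$. In the variables $y$ and $z=x-y$, this differential operator becomes $\partial_y^2-2\partial_y\partial_z$. Hence $i(\partial_t+2k\partial_z)g_k=-k^2g_k+f_k$, and so
\[
(\partial_t+2k\partial_z)|g_k|^2=2\im(\overline{g_k}f_k).
\]
Multiply by $z-\pi$ and integrate by parts over $0<z<2\pi$. Since $g_k$ is periodic in $z$, we find for $k\ne0$ that
\begin{equation}\label{eq:identity}
2\pi|g_k(t,0)|^2=\|g_k(t)\|^2-\frac1{2k}\frac{d}{dt}\int_0^{2\pi}(z-\pi)|g_k|^2\,dz
+\frac1k\int_0^{2\pi}(z-\pi)\im(\overline{g_k}f_k)\,dz .
\end{equation}
Integrating in time and using $|z-\pi|\le\pi$ gives
\[
\int_0^T|\widehat{\rho_\gamma}(t,k)|^2\,dt\le\frac1{2\pi}\int_0^T\|g_k(t)\|^2\,dt
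+\frac{\|g_k(0)\|^2+\|g_k(T)\|^2}{4|k|}+\int_0^T\frac{\|g_k(t)\|}{2|k|}\,\beta(t)\,dt .
\]
We sum over $|k|\ge K$. By \eqref{eq:gf}, Cauchy--Schwarz and $\sum_{|k|\ge K}(2k)^{-2}\le K^{-1}$,
\[
\|P_{\ge K}\rho_\gamma\|_{L^2_T}^2\le(T+K^{-1})M^2+K^{-1/2}M\int_0^T\beta\,dt
\le\Bigl((T+K^{-1})^{1/2}M+\int_0^T\beta\,dt\Bigr)^2 .
\]
Cauchy--Schwarz in $t$ now gives \eqref{eq:flux}.
\end{proof}

\section{Orthonormal Strichartz estimates}\label{sec:OS}

\subsection{Proof of Theorem \ref{thm:L2}}
Let $\gamma_0\in\FS^1$. Apply Lemma \ref{lem:flux} to $U(t)\PN\gamma_0\PN U^*(t)$, with $T=2\pi$, $K=1$ and $V_1=V_2=0$. Letting $N\to\infty$ and using \eqref{eq:fatou}, we get \eqref{eq:L2} with $\alpha=2$. The estimate extends to $\FS^2$ by density, and it implies the estimates with $\alpha<2$. Conversely, by \eqref{eq:example}, the choice $\gamma_0=\Pi_N$ in \eqref{eq:L2} gives $N^{1/2}\ls N^{1/\alpha}$, so $\alpha\le2$. \qed

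\subsection{Proof of Theorem \ref{thm:L3}}
We first bound the cube of the $L^3$ norm. The intermediate estimate \eqref{eq:count} is \cite[Lemma 3.3]{HR}, and we prove it by the same counting argument.

\begin{lemma}\label{lem:cube}
Let $A=\PN A\PN$ and $\varrho:=\vrh(U(t)AU^*(t))$. For every $\ep>0$,
\[
\|\varrho\|_{L^3(\T^2)}^3\ls_\ep N^\ep\|A\|_{\FS^1}\|A\|_{\FS^2}^2 .
\]
\end{lemma}

\begin{proof}
We claim that if $f=\PN f$, then
\begin{equation}\label{eq:count}
\|\varrho\,U(t)f\|_{L^2(\T^2)}^2\ls_\ep N^\ep\|A\|_{\FS^2}^2\|f\|_{L^2}^2 .
\end{equation}
With $A_{mn}:=\langle e_m,Ae_n\rangle$, we have
\[
\varrho\,U(t)f=(2\pi)^{-3/2}\sum_{m\ne n}\sum_lA_{mn}\widehat f(l)\,e^{i(kx-\omega t)},\qquad
k=m-n+l,\quad\omega=m^2-n^2+l^2 .
\]
The terms with $l=n$ add up to $(2\pi)^{-1}U(t)A^\circ f$, where $A^\circ$ is the matrix $(A_{mn})$ with its diagonal set to zero. They satisfy the required bound because $\|A^\circ f\|_{L^2}\le\|A\|_{\FS^2}\|f\|_{L^2}$.

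For the other terms, $\omega-k^2=2(m-n)(n-l)$ is a non-zero integer of modulus at most $8N^2$. Once $(k,\omega)$ is fixed, the divisor $m-n$ of this integer determines $(m,n,l)$. A positive integer $q$ has $O_\ep(q^\ep)$ divisors \cite[Theorem 315]{HW}, so each $(k,\omega)$ occurs $O_\ep(N^\ep)$ times. Parseval's identity and Cauchy--Schwarz now give \eqref{eq:count}.

Write $A$ as in \eqref{eq:svd}, with $\phi_j,\psi_j$ in the range of $\PN$. Since $(2\pi)^{-1}=|U(t)e_0|^2$,
\[
|\varrho|\le\sum_ja_j\bigl(|U(t)\phi_j|^2+|U(t)\psi_j|^2+|U(t)e_0|^2\bigr).
\]
Multiply by $|\varrho|^2$, integrate over $\T^2$, and apply \eqref{eq:count} to each term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L3}]
Let $\|\gamma_0\|_{\FS^\alpha}=1$. The operator $A:=\PN\gamma_0\PN$ has rank at most $2N+1$, and its singular values satisfy $a_j\le j^{-1/\alpha}$. For $L=1,2,4,\dots$ with $L\le2N+1$, let $A_L$ be the part of the sum \eqref{eq:svd} with $L\le j<2L$. Then $\|A_L\|_{\FS^1}\|A_L\|_{\FS^2}^2\le L^{2-3/\alpha}$. Applying Lemma \ref{lem:cube} to each $A_L$ and using $\alpha\ge3/2$, we get
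\[
\|\vrh(U(t)AU^*(t))\|_{L^3(\T^2)}\ls_\ep N^\ep\sum_LL^{2/3-1/\alpha}\ls N^{\ep+2/3-1/\alpha}\log(2N).
\]
This proves \eqref{eq:L3} for $\sigma>2/3-1/\alpha$.

Conversely, \eqref{eq:example} shows that $\vrh(\Pi_N)\ge N/(4\pi)$ for $|x|\le1/(2N)$. Hence the choice $\gamma_0=\Pi_N$ in \eqref{eq:L3} gives $N^{2/3}\ls N^{\sigma+1/\alpha}$, so $\sigma\ge2/3-1/\alpha$.
\end{proof}

\section{Optimal well-posedness of the NLS system}\label{sec:WP}

\subsection{Strichartz estimates for \texorpdfstring{$U_V$}{UV}}\label{sec:UV}
Suppose first that $V$ is smooth and real-valued. Multiplication by $V$ is then bounded on each $H^s(\T)$, so the Duhamel iteration converges in each $C([0,T];H^s(\T))$. This gives the usual strongly continuous unitary propagator $U_V(t)$, which maps smooth data to smooth solutions.

For $0<T\le1$, consider the closed ball
\[
\CV_T:=\{V\in L^2_T: V\text{ is real-valued and }\|V\|_{L^2_T}\le T^{-1/4}\}.
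\]
Its smooth elements form a dense subset.

\begin{proposition}\label{prop:UV}
Let $0<T\le1$ and $V,W\in\CV_T$. For each $\phi\in L^2(\T)$, the problem \eqref{eq:linear} has a unique solution $U_V(t)\phi$, and $U_V(t)$ is unitary. Moreover, for $A\in\FS^1$,
\begin{align}
\|\CD_VA\|_{L^2_T}&\le3\|A\|_{\FS^2},\label{eq:a}\\
\|U_V(t)\phi\|_{L^4_T}^2&\le3T^{1/4}\|\phi\|_{L^2}^2,\label{eq:b}\\
\sup_{0\le t\le T}\|U_V(t)-U_W(t)\|_{L^2\to L^2}&\le3T^{1/4}\|V-W\|_{L^2_T},\label{eq:c}\\
\|\CD_VA-\CD_WA\|_{L^2_T}&\le20T^{1/4}\|V-W\|_{L^2_T}\|A\|_{\FS^2}.\label{eq:d}
\end{align}
\end{proposition}

\begin{proof}
We begin with smooth $V$, $W$ and $\phi$, and with $A=\PN A\PN$ for some $N$. Then $\gamma_V:=U_VAU_V^*$ is a smooth family, and
\[
i\partial_t\gamma_V=[-\Delta,\gamma_V]+[V,\gamma_V],\qquad\|\gamma_V(t)\|_{\FS^2}=\|A\|_{\FS^2}.
\]
Since $T^{1/2}\|V\|_{L^2_T}\le T^{1/4}$, Lemma \ref{lem:flux} gives
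\begin{equation}\label{eq:high}
\|P_{\ge K}\rho(\gamma_V)\|_{L^2_T}\le\bigl((T+K^{-1})^{1/2}+T^{1/4}\bigr)\|A\|_{\FS^2}.
\end{equation}
Taking $K=1$ proves \eqref{eq:a}.

\medskip\noindent\textbf{Proof of \eqref{eq:b}.}
Let $\|\phi\|_{L^2}=1$ and $u:=U_V(t)\phi$. The family $|u\rangle\langle u|$ is also smooth, so \eqref{eq:high} holds for $A=|\phi\rangle\langle\phi|$. With $K=T^{-1/2}$, it gives
\[
\|P_{\ge K}|u|^2\|_{L^2_T}\le(\sqrt2+1)T^{1/4}.
\]
At most $3K$ Fourier coefficients of $|u(t)|^2$ remain, and each has modulus at most $(2\pi)^{-1/2}$. Therefore
\[
\|u\|_{L^4_T}^4\le(\sqrt2+1)^2T^{1/2}+\frac{3KT}{2\pi}\le9T^{1/2}.
\]
By density and Fatou's lemma, \eqref{eq:b} extends to all $\phi\in L^2(\T)$.

\medskip\noindent\textbf{Proof of \eqref{eq:c}.}
Let $u$ solve \eqref{eq:linear}, and let $w:=U_W(t)\psi$ with $\psi$ smooth and $\|\psi\|_{L^2}=1$. Testing the equation for $u$ against $w$ yields
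\[
\langle w(t),u(t)-U_W(t)\phi\rangle=\langle w(t),u(t)\rangle-\langle\psi,\phi\rangle
=-i\int_0^t\int_\T(V-W)\,\overline w\,u\,dx\,ds .
\]
Use H\"older's inequality and \eqref{eq:b} for $w$, and take the supremum over $\psi$. This gives
\begin{equation}\label{eq:compare}
\|u(t)-U_W(t)\phi\|_{L^2}\le\sqrt3\,T^{1/8}\|V-W\|_{L^2_T}\|u\|_{L^4_T}.
\end{equation}
Taking $u=U_V(t)\phi$ and using \eqref{eq:b} again, we obtain \eqref{eq:c}. Note that the derivation of \eqref{eq:compare} requires only $W$ to be smooth. It applies to any $V\in\CV_T$ and any solution $u$ of \eqref{eq:linear}.

\medskip\noindent\textbf{Proof of \eqref{eq:d}.}
The difference $\delta:=\gamma_V-\gamma_W$ satisfies
\[
i\partial_t\delta=[-\Delta,\delta]+[V,\delta]+[V-W,\gamma_W].
\]
By \eqref{eq:c}, we have $M:=\sup_t\|\delta(t)\|_{\FS^2}\le6T^{1/4}\|V-W\|_{L^2_T}\|A\|_{\FS^2}$. Lemma \ref{lem:flux} with $K=1$ gives
\[
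\|\vrh_\delta\|_{L^2_T}\le3M+T^{1/2}\|V-W\|_{L^2_T}\|A\|_{\FS^2},
\]
and \eqref{eq:d} follows.

\medskip\noindent\textbf{The general case.}
Given $V\in\CV_T$, choose smooth $V_n\in\CV_T$ with $V_n\to V$ in $L^2_T$. By \eqref{eq:c}, the operators $U_{V_n}(t)$ converge in norm, uniformly in $t$. The limit $U_V(t)$ is unitary, strongly continuous and independent of the choice of $V_n$. The estimate \eqref{eq:c} passes to the limit, and so does \eqref{eq:b} by Fatou's lemma. Since $V_nU_{V_n}\phi\to VU_V\phi$ in $L^1_T$, the function $U_V(t)\phi$ solves \eqref{eq:linear}. It is the only solution, by \eqref{eq:compare} with $W=V_n$.

Finally, if $A\in\FS^1$, then $U_{V_n}P_{\le n}AP_{\le n}U_{V_n}^*\to U_VAU_V^*$ in $C([0,T];\FS^1)$, and likewise for $W$. Hence \eqref{eq:a} and \eqref{eq:d} follow from the smooth case and \eqref{eq:fatou}.
\end{proof}

By \eqref{eq:a}, the map $\CD_V$ extends to $\FS^2$. The extension satisfies \eqref{eq:a} and \eqref{eq:d}, and it sends self-adjoint operators to real-valued functions.

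\begin{remark}[Arbitrary intervals]\label{rem:glue}
Let $T>0$ be arbitrary and let $V\in L^2_T$ be real-valued. Divide $[0,T]$ into intervals of equal length $\tau\le1$, with $\tau^{-1/4}\ge\|V\|_{L^2_T}$. After a time translation, Proposition \ref{prop:UV} applies on each of them. This gives the unique unitary propagator $U_V$ on $[0,T]$ and the bounded extension $\CD_V:\FS^2\to L^2_T$. Both are compatible with restriction to $[0,s]$ for $0<s<T$. With $V^s:=V(s+\cdot)$, we also have
\[
U_V(s+t)=U_{V^s}(t)U_V(s),\qquad(\CD_VA)(s+\cdot)=\CD_{V^s}\bigl(U_V(s)AU_V^*(s)\bigr).
\]
The first identity follows from uniqueness. It implies the second for $A\in\FS^1$, and hence for $A\in\FS^2$ by density. Consequently, solutions of \eqref{RNLSS} can be restricted to subintervals and concatenated.
\end{remark}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:NLSS}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
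Let $0<\tau\le T_R:=\min\{1,(40R)^{-4}\}$. For $\gamma_0\in E^2_R$ and $\varrho\in\CV_\tau$, set $\Gamma[\varrho]:=\CD_{\pm\varrho}\gamma_0$. By \eqref{eq:a} and \eqref{eq:d},
\begin{equation}\label{eq:contraction}
\|\Gamma[\varrho]\|_{L^2_\tau}\le3R\le\tau^{-1/4},\qquad
\|\Gamma[\varrho]-\Gamma[\varrho']\|_{L^2_\tau}\le\tfrac12\|\varrho-\varrho'\|_{L^2_\tau}.
\end{equation}
Thus $\Gamma$ has a unique fixed point $\varrho\in\CV_\tau$.

\medskip\noindent\textbf{Existence.}
Let $1\le\alpha\le2$ and $\gamma_0\in E^\alpha_R\subset E^2_R$. With $\varrho$ the fixed point, set $\gamma:=U_{\pm\varrho}\gamma_0U_{\pm\varrho}^*$. Since $U_{\pm\varrho}$ is strongly continuous and unitary, approximating $\gamma_0$ by operators of finite rank shows that $\gamma\in C([0,\tau];\FS^\alpha)$. So $(\gamma,\varrho)$ is a solution on $[0,\tau]$. By unitarity, $\gamma(\tau)\in E^\alpha_R$. We may therefore repeat the construction with the same $\tau$, and Remark \ref{rem:glue} gives a solution on $[0,T]$.

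\medskip\noindent\textbf{Uniqueness.}
Given two solutions on $[0,T]$ with the same initial datum, choose an integer $n$ so large that $\tau:=T/n\le T_R$ and both densities have $L^2_T$ norm at most $\tau^{-1/4}$. On $[0,\tau]$, both densities are fixed points of $\Gamma$ in $\CV_\tau$, so the solutions agree there. The same argument applies to each subsequent interval.

\medskip\noindent\textbf{Lipschitz continuity.}
Take $\tau=T_R$, and let $(\gamma,\varrho)$ and $(\gamma',\varrho')$ be the solutions with data $\gamma_0,\gamma_0'\in E^\alpha_R$. We have
\[
\varrho-\varrho'=\Gamma[\varrho]-\Gamma[\varrho']+\CD_{\pm\varrho'}(\gamma_0-\gamma_0').
\]
Hence \eqref{eq:contraction} and \eqref{eq:a} give $\|\varrho-\varrho'\|_{L^2_\tau}\le6\|\gamma_0-\gamma_0'\|_{\FS^\alpha}$. By \eqref{eq:c}, for $0\le t\le\tau$,
\[
\|\gamma(t)-\gamma'(t)\|_{\FS^\alpha}\le\|\gamma_0-\gamma_0'\|_{\FS^\alpha}+6R\tau^{1/4}\|\varrho-\varrho'\|_{L^2_\tau}
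\le2\|\gamma_0-\gamma_0'\|_{\FS^\alpha}.
\]
Iterating these two bounds $\lceil T/T_R\rceil$ times completes the proof of (i).

\medskip\noindent\textbf{Ill-posedness.}
Let $\alpha>2$ and $\tau=\min\{T,T_R\}$. The data $\gamma_{0,N}:=RN^{-1/2}\Pi_N$ belong to $E^2_R$ and tend to $0$ in $\FS^\alpha$. Let $\Gamma_N$ be the corresponding contraction and $\varrho_N$ its fixed point. By \eqref{eq:example} and \eqref{eq:contraction},
\[
R\sqrt{\frac{\tau}{4\pi}}=\|\Gamma_N[0]\|_{L^2_\tau}
\le\|\varrho_N\|_{L^2_\tau}+\|\Gamma_N[\varrho_N]-\Gamma_N[0]\|_{L^2_\tau}
\le\frac32\|\varrho_N\|_{L^2_\tau}.
\]
The density of the zero solution vanishes, so this proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:NLSS}]
Let $\gamma_0\in E^1_R$ and $c:=(2\pi)^{-1}\Tr\gamma_0$. Since $U_{V\pm c}(t)=e^{\mp ict}U_V(t)$, the pair $(\gamma,\varrho)$ solves \eqref{RNLSS} if and only if $(\gamma,\varrho+c)$ solves \eqref{NLSS}. The constant $c$ is a Lipschitz function of $\gamma_0\in\FS^1$, so well-posedness follows from Theorem \ref{thm:main}(i). For $\alpha>1$, the data $RN^{-1}\Pi_N\in E^1_R$ tend to $0$ in $\FS^\alpha$. The densities of the corresponding solutions have integral $R$ over $\T$ at all times, so they do not tend to $0$ in $L^2_T$.
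\end{proof}

\end{document}
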